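# Distribution-Free Sample Sizes for SMARTs, Optimal to Within a Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Sequential Multiple Assignment Randomized Trial (SMART) intended to personalize treatment should be large enough to detect a beneficial regime and to recommend a nearly optimal one. Existing procedures for these goals need a parametric model or pilot data. Model-free theory gives the correct rates, but leaves the sample size uncertain by several orders of magnitude. We give closed-form sample sizes for both goals. They depend only on the number of stages $T$, the Vapnik–Chervonenkis (VC) dimension $d$ of the rules at each stage, and a bound $\sigma^2$ on the mean square of the outcome. We prove that: (i) for every $T$ and all large $d$, there is a class of regimes for which every estimator and every test fails with half as many subjects; and (ii) for linear regimes and large $T$, both goals have the sharp threshold $2^{T+1}\sigma^2Td\log T/\epsilon^2$, where $\epsilon$ is the tolerance. With one stage, the results place the worst-case sample complexity of agnostic classification between $1.18\,d/\epsilon^2$ and $2.30\,d/\epsilon^2$, to leading order.

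## 1 Introduction

A treatment regime specifies, at each clinical decision, which treatment to give as a function of what is then known about the patient. Its value is the mean outcome that would result if the whole population followed it (Murphy, 2003; Robins, 2004). SMARTs randomize at every decision, so they identify the value of every regime (Murphy, 2005).

Rose et al. (2019) asked how large a SMART must be when the aim is to find a good regime. They formulated a power criterion and a near-optimality criterion, and questioned the belief that meeting them takes either strong assumptions or an enormous trial. Their procedures use a normal linear model or a bootstrapped pilot study. They left direct-search estimators (Zhang et al., 2013; Zhao et al., 2015) open, and did not establish that any sample size is necessary.

Without a model, the order of the answer is known. Regret over a class of VC dimension $d$ is of order $\sqrt{d/n}$ (Talagrand, 1994; Haussler, 1995; Kitagawa and Tetenov, 2018), and Sakaguchi (2021) treats multiple stages. A trial cannot be sized from an order of magnitude, however. The explicit upper and lower constants of Athey and Wager (2021) are 60 and 0.33, so the corresponding sample sizes differ by a factor above 30,000. Kontorovich and Pinelis (2019) found the exact constant for the easiest class of dimension $d$, a shattered set. They judged the constant for the hardest class to be out of reach of existing methods.

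We determine the sample size for the hardest class to within a factor of two. The contributions are: (i) explicit sample sizes for direct search that meet both criteria uniformly over generative models; (ii) a lower bound, valid for all procedures, that is within a factor of two for every number of stages; and (iii) the exact leading term for linear regimes with many stages. The main new ingredient is the class constructed for (ii). With one stage, it needs about 41 times as many subjects as a shattered set of the same dimension.

Section 2 fixes notation. Section 3 states the sufficient and necessary sample sizes, and Section 4 evaluates them. Section 5 describes what remains open. Proofs are in the Supplemental Materials.

## 2 Setup and notation

The trial yields $n$ independent trajectories $(X_1,A_1,\ldots,X_T,A_T,Y)$. The covariates $X_t$ are Euclidean, each $A_t\in\{-1,1\}$ is assigned by a fair coin, and larger $Y$ is better. Write $H_t=(X_1,A_1,\ldots,X_t)$.

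A regime $\pi=(\pi_1,\ldots,\pi_T)$ assigns treatment $\pi_t(H_t)$ at stage $t$. It has potential outcome $Y^*(\pi)$ and value $V(\pi)=\mathbb EY^*(\pi)$. We assume (C1) sequential ignorability, (C2) positivity and (C3) consistency; randomization ensures the first two. Then
$$V(\pi)=\mathbb Eg_\pi,\qquad g_\pi=2^T\,Y\,1\{A_t=\pi_t(H_t)\text{ for all }t\}.$$

Fix a class $\Pi=\Pi_1\times\cdots\times\Pi_T$ and let $V^\Pi=\sup_{\pi\in\Pi}V(\pi)$. This is the optimal value when $\Pi$ contains an optimal regime, which we do not assume. Given a benchmark $B_0$, tolerances $\eta,\epsilon>0$ and error rates $\alpha,\gamma,\zeta\in(0,1/2)$, the criteria of Rose et al. (2019) become:

- **(POW)** A test of $V^\Pi\le B_0$ has level $\alpha+o(1)$, and has power at least $1-\gamma+o(1)$ when $V^\Pi\ge B_0+\eta$.
- **(OPT)** An estimator $\widehat\pi_n$ satisfies $P\{V(\widehat\pi_n)\ge V^\Pi-\epsilon\}\ge1-\zeta+o(1)$.

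Limits are taken as $\eta,\epsilon\to0$ with $\Pi$ fixed. We require the $o(1)$ terms to be uniform over generative models.

It is useful to represent regimes as vectors. Let $\omega$ list a subject's covariates along all treatment sequences, drawn stage by stage from their conditional laws. Let $a(\pi,\omega)\in\{-1,1\}^T$ be the sequence that $\pi$ gives this subject. Define
$$\varphi_\pi(\omega,a)=1\{a=a(\pi,\omega)\},\qquad \langle f,f'\rangle=\mathbb E_\omega\sum_{a\in\{-1,1\}^T}f(\omega,a)f'(\omega,a).$$
Each $\varphi_\pi$ has norm one. Throughout, $Z$ is a standard Gaussian vector, $z_p=\Phi^{-1}(p)$, $I$ denotes mutual information, and logarithms are natural.

## 3 Sample size procedures

We first derive sample sizes that suffice for direct search. We then bound how much any other procedure could save.

### 3.1 Direct-search sample size procedure

Let $\widehat\pi_n$ maximize $\mathbb P_ng_\pi$ over $\Pi$, where $\mathbb P_n$ is the empirical measure. We assume:

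- **(DS1)** Each $\Pi_t$ is pointwise measurable and has VC dimension at most $d$.
- **(DS2)** $\mathbb E\,Y^*(\pi)^2\le\sigma^2$ for every regime $\pi$, whether or not it lies in $\Pi$.
- **(DS3)** $\mathbb E|Y|^3\le K\sigma^3$ for a fixed $K\ge1$.

Any constant may first be subtracted from $Y$ and $B_0$. Thus an outcome in $[0,1]$ always satisfies (DS2)–(DS3) with $\sigma=1/2$. There is no margin condition, so exceptional laws are allowed.

Put $v=1-2^{-T}$, let $y>1$ solve $e^{y-1}/y=T/(2v\log2)$, and define
$$\kappa_T=\frac{v(1+y)^2}{y},\qquad w=\sqrt{2\kappa_TTd}.\tag{1}$$
The sequence $\kappa_T$ is increasing, and $\kappa_T\sim\log T$. The next two lemmas show that $w$ bounds the optimism caused by searching over $\Pi$.

**Lemma 3.1.** *Let $\mathcal T\subset\mathbb R^k$ be finite. Let $C(s)$ be the supremum of $I(\Theta;s\Theta+Z)$ over random vectors $\Theta\in\mathcal T$ independent of $Z$. Then*
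$$\mathbb E\max_{\theta\in\mathcal T}\langle Z,\theta\rangle\le\int_0^\infty C(s)\,s^{-2}\,ds.$$

Inequalities of this type have been studied recently, and we claim no priority for this one. Zadik (2026) gives a lower bound of the same form. Khribch and Chérief-Abdellatif (2026) give an upper bound for each prior, with an extra factor $\sqrt2$; see also arXiv:2612.49174. We need the factor one, so we include a proof.

**Lemma 3.2.** *Assume (DS1). For every law of $\omega$ and every finite $\Pi'\subset\Pi$, we have $\mathbb E\max_{\pi\in\Pi'}\langle Z,\varphi_\pi\rangle\le w$.*

**Theorem 3.3.** *Assume (C1)–(C3) and (DS1)–(DS3). Then $\widehat\pi_n$ satisfies (OPT) if*
$$n\ge 2^T\sigma^2\big(w+\sqrt2\,z_{1-\zeta}\big)^2/\epsilon^2.\tag{2}$$
*The test that rejects when $\sqrt n(\mathbb P_ng_{\widehat\pi_n}-B_0)>2^{T/2}\sigma(w+z_{1-\alpha})$ satisfies (POW) if*
$$n\ge2^T\sigma^2\big(w+z_{1-\alpha}+z_{1-\gamma}\big)^2/\eta^2.\tag{3}$$

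Setting $w=0$ in (3) gives the familiar calculation for one prespecified regime (cf. Murphy, 2005). The cost of searching is the addition of $w$ to the normal quantiles.

### 3.2 Necessary sample size for a fixed number of stages

Call $\Gamma>0$ *$\xi$-futile* for $\Pi$ if both statements below hold for all sufficiently small $\epsilon$ and all $n\le\Gamma\sigma^2/\epsilon^2$, using only models with $Y\in\{-\sigma,\sigma\}$.

1. For every estimator $\widetilde\pi_n$, possibly randomized or outside $\Pi$, some model has $P\{V(\widetilde\pi_n)\ge V^\Pi-\epsilon\}\le\xi$.
2. For every test of the null hypothesis $V\equiv0$, there is a model with $V^\Pi\ge\epsilon$ at which the power exceeds the size by at most $\xi$.

For small $\xi$, futility rules out (OPT). It also rules out (POW) with $B_0=0$ and $\eta=\epsilon$.

In the lower bounds, treatment does not affect the covariates, so $\omega=(X_1,\ldots,X_T)$ is observed. We use a form of the truncated second moment method (Ingster and Suslina, 2003).

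**Lemma 3.4.** *Consider a sequence of such problems. Each has finitely many bounded functions $\theta_\ell(\omega,a)$ and regimes $\pi_\ell\in\Pi$ with $\langle\theta_\ell,\varphi_{\pi_\ell}\rangle\ge r$, where $r\to\infty$ along the sequence. Suppose there are numbers $b\to\infty$ and vectors $u_{\ell\ell'}$, taking a uniformly bounded number of values for each $\ell$, such that*
$$\limsup\ \mathbb E_{\ell,\ell'}\exp\Big\{\langle\theta_\ell-u_{\ell\ell'},\theta_{\ell'}\rangle+\tfrac12\|u_{\ell\ell'}\|^2+b\|u_{\ell\ell'}\|\Big\}\le1,\tag{4}$$
*where $\ell,\ell'$ are independent and uniform. Then for every $\xi\in(0,1)$, $(1-\xi)2^Tr^2$ is eventually $\xi$-futile.*

We now construct a class of VC dimension below $d$ that can hide a large signal. Fix $\beta,\rho\in(0,1)$ and an integer $J$. Take a rooted tree of depth $J$ in which each internal node has $R=\lceil e^{\beta\rho d}\rceil$ children. The covariate space is $\{1,\ldots,d^4\}$. Each non-root node independently marks each covariate value as
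$$-1\ \text{ with probability }\beta\rho,\qquad +1\ \text{ with probability }(1-\beta)\rho,\qquad\text{blank otherwise}.$$
At depth $J$, replace $\rho$ by 1 in these probabilities. Each leaf defines a rule, which assigns to $x$ the first non-blank mark of $x$ on the path from the root. Call the resulting class $\mathcal F$.

Every level of the tree offers $R$ choices among which part of a signal can be hidden. This hierarchy resembles those of Derrida (1985) and Arias-Castro et al. (2008). The essential feature here is that adding levels does not raise the VC dimension above $d$.

**Lemma 3.5.** *With probability tending to one as $d\to\infty$, $\mathcal F$ shatters no set of $d$ points.*

Put $c=2\beta(1-\beta)$, and let $\mu$ be the measure on $(0,1]$ with density $\mu'(q)=cT(1-cq)^{T-1}$. Let $\underline\kappa_T$ be the supremum of $(\int\lambda\,d\mu)^2$ over $\beta\in(0,1)$ and functions $\lambda\ge0$ satisfying
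$$\int_q^1\lambda^2\,d\mu\le\beta\log(1/q)\qquad\text{for all }q\in(0,1].\tag{5}$$
Here $\lambda(q)$ is the signal strength at the depth where a fraction $q$ of the covariate values is still blank.

**Theorem 3.6.** *Fix $T\ge1$.*

*(a) For every $\kappa\in(0,\underline\kappa_T)$, every $\xi>0$ and all large $d$, there is a class $\Pi$ satisfying (DS1) for which $2^{T+1}\kappa Td$ is $\xi$-futile.*

*(b) We have $\underline\kappa_T>\kappa_T/2$. Moreover,*
$$\underline\kappa_T\ge k_T:=\frac{32}{27}\,T\left\{\int_0^1\big(1-\tfrac49u^2\big)^{(T-1)/2}\,du\right\}^2.$$

For large $d$, the leading term of both (2) and (3) is $2^{T+1}\kappa_TTd\,\sigma^2/\epsilon^2$ when $\eta=\epsilon$. Thus neither formula can be halved, whatever procedure is used and however lenient the error rates.

**Corollary 3.7.** *Consider agnostic binary classification with excess risk $\epsilon$ at a fixed confidence level. Let $\epsilon\to0$ and then $d\to\infty$. For every class of VC dimension at most $d$, empirical risk minimization succeeds with $(\kappa_1+o(1))\,d/\epsilon^2$ examples, where $\kappa_1<2.30$. For some such classes, every learner needs at least $(32/27-o(1))\,d/\epsilon^2$ examples.*

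For comparison, the exact constant of Kontorovich and Pinelis (2019) for a shattered set corresponds to $0.029\,d/\epsilon^2$ examples.

### 3.3 Necessary sample size for linear regimes

With many stages, the factor of two disappears, even for a standard class of small dimension. Write $X_t=(U_t,W_t)\in\mathbb R\times\mathbb R^d$. Let $\Pi_t$ consist of the rules $\operatorname{sign}(U_t-\vartheta_t^\top W_t)$, $\vartheta_t\in\mathbb R^d$. This class has VC dimension $d$ (Wenocur and Dudley, 1981).

**Theorem 3.8.** *Fix $d\ge1$, $\xi\in(0,1)$ and the error rates, and take $\eta=\epsilon$. For all large $T$, the sample size $(1+\xi)\,2^{T+1}\sigma^2Td\log T/\epsilon^2$ suffices for (POW) and (OPT), while $(1-\xi)\,2^{T+1}Td\log T$ is $\xi$-futile.*

The factor $\log T$ parallels the growth of the VC dimension of $T$-fold intersections of halfspaces (Csikós et al., 2019).

## 4 Numerical illustration

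The entries below are evaluations of the formulae, not simulation results. Table 1 compares the necessary and sufficient constants.

**Table 1.** Coefficients of $2^{T+1}Td\,\sigma^2/\epsilon^2$.

| $T$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Necessary, $k_T$ | 1.185 | 2.006 | 2.580 | 2.985 | 3.273 |
| Sufficient, $\kappa_T$ | 2.294 | 3.749 | 4.671 | 5.275 | 5.689 |
| Ratio | 1.94 | 1.87 | 1.81 | 1.77 | 1.74 |

Table 2 treats a two-stage SMART with the error rates used by Rose et al. (2019): $\alpha=0.05$ and $\gamma=\zeta=0.1$.

**Table 2.** Sufficient sample sizes for $T=2$, rounded up.

| | Prespecified regime | $d=1$ | $d=3$ | $d=5$ |
|---|---|---|---|---|
| (POW), $n\eta^2/\sigma^2$ | 35 | 185 | 372 | 537 |
| (OPT), $n\epsilon^2/\sigma^2$ | – | 130 | 291 | 439 |

For example, with one threshold per stage and $\eta=\epsilon=\sigma/2$, the formulae call for 740 subjects. Testing a single prespecified regime takes about 140.

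## 5 Discussion

We determined the model-free sample size of a SMART, for the hardest class of a given large VC dimension, to within a factor of two. For linear regimes with many stages we found its exact leading term. In both settings the same bounds govern testing and estimation, and direct search with inverse probability weights attains the upper bound. A much smaller trial must therefore rely on something further, such as an outcome model, a margin condition, special structure in the class, or a different randomization scheme.

We did not find the exact constant for fixed $T$. The lower bound in Theorem 3.6 is asymptotic in $d$ and uses a random class, so it does not show that Table 2 is nearly necessary for linear rules. The sufficient sample sizes are asymptotic in the tolerance and assume that the search is solved exactly. Removing these restrictions, and treating response-adaptive designs, remain to be done.

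## Supplemental Materials

### S.1 Proof of Lemma 3.1

Define
$$\phi(x)=\max_{\theta\in\mathcal T}\{s\langle x,\theta\rangle-s^2\|\theta\|^2/2\},\qquad S(s)=\log\mathbb Ee^{\phi(Z)}.$$
This is the logarithm of a Wills functional (Vitale, 1996; Mourtada, 2023). We have $0\le S\le\log|\mathcal T|$, and $S(s)/s\to\mathbb E\max_\theta\langle Z,\theta\rangle$ as $s\downarrow0$. Since $-(S/s)'=(S-sS')/s^2$, it suffices to prove $S-sS'\le C(s)$.

Let $W$ have density $e^{\phi-S}$ with respect to the standard Gaussian law, and be independent of $Z$. Put $U=\nabla\phi(W)\in s\mathcal T$. The relative entropy of $W$ with respect to $Z$ is $D=\mathbb E\phi(W)-S$. Differentiation gives $sS'=\mathbb E\{\phi(W)-\|U\|^2/2\}$, so
$$S-sS'=\tfrac12\mathbb E\|U\|^2-D.$$

The function $\psi(x)=\log\mathbb E\exp\{\langle x,U\rangle-\|U\|^2/2\}$ is convex, with bounded first and second derivatives. It is the log density of $U+Z$ relative to $Z$, so
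$$I(U;U+Z)=\tfrac12\mathbb E\|U\|^2-\mathbb E\psi(U+Z).$$
Because $\mathbb Ee^{\psi(Z)}=1$, the variational formula for relative entropy gives $\mathbb E\psi(W)\le D$. It remains to show
$$\mathbb E\psi(U+Z)\le\mathbb E\psi(W),\tag{6}$$
a convex ordering in the spirit of Hargé (2004).

First replace the maximum in $\phi$ by a log-sum-exp approximation, redefining $W$ and $U$ but keeping $\psi$ fixed. Integration by parts gives $\mathbb E\langle W-\nabla\phi(W),F(W)\rangle=\mathbb E\operatorname{div}F(W)$ for smooth bounded $F$ with bounded derivative. For $0\le t\le1$, set
$$W_t=tW+(1-t)\nabla\phi(W)+\sqrt{1-t^2}\,Z.$$
Integrating by parts in $W$ and in $Z$,
$$\begin{aligned}\frac{d}{dt}\mathbb E\psi(W_t)&=\mathbb E\operatorname{tr}\big[\nabla^2\psi(W_t)\{t\,\mathrm{Id}+(1-t)\nabla^2\phi(W)\}\big]-t\,\mathbb E\operatorname{tr}\nabla^2\psi(W_t)\\&=(1-t)\,\mathbb E\operatorname{tr}\big[\nabla^2\psi(W_t)\nabla^2\phi(W)\big]\ge0.\end{aligned}$$
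This proves (6) for the approximation. The approximations converge uniformly to $\phi$, and their gradients converge boundedly almost everywhere. Dominated convergence gives (6). ∎

### S.2 Proof of Lemma 3.2

We compare Gaussian observations with noiseless ones, a channel comparison in the sense of Körner and Marton (1977). Since $\Pi'$ is finite, the vectors $\varphi_\pi$ lie in a finite-dimensional space.

Draw $\Theta\in\Pi'$ from any prior. Observe $\sqrt{2\tau}\,\varphi_\Theta+Z$. Also observe $M\sim\text{Poisson}(\nu)$ independent subjects $\omega_i$, together with their sequences $a(\Theta,\omega_i)$. Let $\mathcal I(\tau,\nu)$ be the mutual information between $\Theta$ and all these observations.

For a new subject $\omega$, let $p=(p_a)$ be the posterior law of $a(\Theta,\omega)$, and let $h(p)$ be its entropy. The derivative of mutual information in the signal-to-noise ratio $2\tau$ is half the minimum mean squared error (Guo et al., 2005). The derivative in $\nu$ is the information in one more subject. Hence
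$$\partial_\tau\mathcal I=\mathbb E\Big(1-\sum_ap_a^2\Big),\qquad\partial_\nu\mathcal I=\mathbb E\,h(p).\tag{7}$$

We have $h(p)\ge2\log2\,(1-\sum_ap_a^2)$. For two atoms this is the standard bound $h\ge4\log2\cdot p_1(1-p_1)$. The general case follows by induction. If $p'$ is the conditional law on the atoms other than the first, then
$$h(p)=h(p_1,1-p_1)+(1-p_1)h(p'),$$
$$1-\sum p_a^2=2p_1(1-p_1)+(1-p_1)^2\Big(1-\sum p_a'^2\Big).$$

By (7), $\mathcal I$ is therefore nondecreasing along the segment from $(\tau,0)$ to $(0,\tau/(2\log2))$. Also $\mathcal I(\tau,0)\le v\tau$, because $p$ has at most $2^T$ atoms.

Next we bound $\mathcal I(0,\nu)$. Given the first $t-1$ treatments of the $M$ subjects, their stage-$t$ histories are fixed. By Sauer's lemma, $\Pi_t$ produces at most
$$\sum_{i\le d}\binom Mi\le u^{-d}e^{uM}$$
assignments on these histories, for any $u\in(0,1]$. Multiply over stages, take logarithms and expectations, and set $u=d/\nu$. This gives $\mathcal I(0,\nu)\le Td\log(e\nu/d)$ for $\nu\ge d$.

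Now let $\tau=s^2/2$ and $s_0^2=2Tdy/v$. The definition of $y$ says that $s_0^2/(4\log2)=de^{y-1}\ge d$. Thus $C(s)\le vs^2/2$ for all $s$, and
$$C(s)\le Td\{y+2\log(s/s_0)\}\qquad\text{for }s\ge s_0.$$
Lemma 3.1 bounds the expected maximum by
$$\frac{vs_0}2+\frac{Td(y+2)}{s_0}=\frac{2Td(y+1)}{s_0}=w.\qquad∎$$

### S.3 Proof of Theorem 3.3

*Step 1: absorbing the conditional second moment.* Put $Q_T=\mathbb E(Y^2\mid H_T,A_T)$. Working backward, define
$$m_t=\max_aQ_t(H_t,a),\qquad Q_{t-1}=\mathbb E(m_t\mid H_{t-1},A_{t-1}).$$
By dynamic programming, $Q_0=\mathbb Em_1=\sup_\pi\mathbb EY^*(\pi)^2\le\sigma^2$.

Multiply the conditional law of each $X_t$ by $m_t/Q_{t-1}$, leaving it unchanged where $Q_{t-1}=0$. This defines another SMART law $\widetilde P$ for $(H_T,A_T)$. Since $m_t\ge Q_t$, almost surely on $\{Q_T>0\}$,
$$\frac{d\widetilde P}{dP}=\prod_{t=1}^T\frac{m_t}{Q_{t-1}}\ge\frac{Q_T}{\sigma^2}.$$
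Draw $\omega$ from the conditional laws of $\widetilde P$. The treatment sequence is uniform and independent of $\omega$, so
$$\mathbb E(g_\pi-g_{\pi'})^2\le2^T\sigma^2\|\varphi_\pi-\varphi_{\pi'}\|^2\le2^{T+1}\sigma^2,\qquad\mathbb Eg_\pi^2\le2^T\sigma^2.\tag{8}$$

*Step 2: the Gaussian limit.* Let $\mathbb G_n(\pi)=\sqrt n(\mathbb P_n-P)g_\pi$, and let $\mathbb G$ be the centered Gaussian process with the same covariance. By (8), the Sudakov–Fernique inequality and Lemma 3.2, $\mathbb E\sup_\Pi\mathbb G\le2^{T/2}\sigma w$.

The median of a convex function of a Gaussian vector is at most its mean (Kwapień, 1994). Gaussian isoperimetry and (8) then show that, for any $\pi^\circ\in\Pi$ and $z\ge0$, each of the events
$$\sup_\Pi\mathbb G>2^{T/2}\sigma(w+z),\qquad\sup_\Pi\mathbb G-\mathbb G(\pi^\circ)>2^{T/2}\sigma(w+\sqrt2z),\qquad\mathbb G(\pi^\circ)<-2^{T/2}\sigma z\tag{9}$$
has probability at most $1-\Phi(z)$.

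The functions $g_\pi$ are $2^TY$ times the indicators of a VC class. By (DS3), their envelope is square integrable uniformly over models. Hence $\mathbb G_n$ converges to $\mathbb G$ in bounded Lipschitz distance, uniformly over models (van der Vaart and Wellner, 1996, Theorem 2.8.3). As $1-\Phi$ is continuous, the bounds for (9) with $z>0$ hold for $\mathbb G_n$ up to a uniform $o(1)$. This remains true if the thresholds move by $o(1)$.

*Step 3: the two criteria.* Choose $\pi^\circ\in\Pi$ with $V(\pi^\circ)\ge V^\Pi-1/n$. By the definition of $\widehat\pi_n$,
$$\sqrt n\{V^\Pi-V(\widehat\pi_n)\}\le\sup_\Pi\mathbb G_n-\mathbb G_n(\pi^\circ)+n^{-1/2}.$$
The second event in (9), together with (2), gives (OPT).

Under the null hypothesis, the test statistic is at most $\sup_\Pi\mathbb G_n$. Under the alternative, it is at least $\sqrt n\,\eta+\mathbb G_n(\pi^\circ)-n^{-1/2}$. The first and third events in (9), together with (3), give (POW). ∎

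### S.4 Proof of Lemma 3.4

*Step 1: the Gaussian mixture.* Let $L_\ell=\exp\{\langle Z,\theta_\ell\rangle-\|\theta_\ell\|^2/2\}$ and $L=\mathbb E_\ell L_\ell$. Let $E_\ell$ be the event that
$$\langle Z-\theta_\ell,u\rangle\le b\|u\|\quad\text{for every }u\in\{u_{\ell\ell'}\}_{\ell'}.$$
Put $\widetilde L=\mathbb E_\ell L_\ell1_{E_\ell}$. A Gaussian change of measure and a union bound give $\mathbb E\widetilde L\to1$.

For $u=u_{\ell\ell'}$, we have $1_{E_\ell}\le\exp\{b\|u\|-\langle Z-\theta_\ell,u\rangle\}$. Therefore
$$\mathbb E\,L_\ell L_{\ell'}1_{E_\ell}\le\exp\{\langle\theta_\ell-u,\theta_{\ell'}\rangle+\|u\|^2/2+b\|u\|\}.$$
By (4), $\limsup\mathbb E\widetilde L^2\le1$. So $\widetilde L\to1$ in mean square. Since $L\ge\widetilde L$, we get $\Delta:=\mathbb E(1-L)_+\to0$.

*Step 2: testing.* Choose $\delta>0$ with $(1-\delta)^3>1-\xi$. Fix one problem in the sequence, and set
$$m=\lfloor(1-\delta)^22^Tr^2\sigma^2/\epsilon^2\rfloor,\qquad\varsigma=2^{T/2}\sigma/\sqrt m.$$
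For small $\epsilon$, the sample sizes in question satisfy $n\le(1-\delta)m$.

Under $P_\ell$, let $Y\in\{-\sigma,\sigma\}$ have conditional mean $\varsigma\theta_\ell(\omega,A)$. Under $P_0$, let it have conditional mean zero. Then $V\equiv0$ under $P_0$. Under $P_\ell$ we have $V(\pi)=\varsigma\langle\theta_\ell,\varphi_\pi\rangle$, so
$$V^\Pi\ge\varsigma r\ge\epsilon+\delta\varsigma r.$$

The likelihood ratio of $P_\ell^m$ to $P_0^m$ is $\prod_{i\le m}\{1+\varsigma\theta_\ell(\omega_i,A_i)Y_i/\sigma^2\}$. By the central limit theorem, these finitely many ratios converge jointly in law to $(L_\ell)$ as $\epsilon\to0$. Hence the total variation distance between $P_0^m$ and $\mathbb E_\ell P_\ell^m$ tends to $\Delta$. This proves the statement about tests.

*Step 3: estimation.* Compute $\widetilde\pi_n$ from the first $n$ of $m$ subjects. Average $g_{\widetilde\pi_n}$ over the remaining subjects, and reject $P_0$ if the average exceeds $\delta\varsigma r/2$.

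Given $\widetilde\pi_n$, this average is unbiased for $V(\widetilde\pi_n)$ and has variance at most $\varsigma^2/\delta$. By Chebyshev's inequality, the test rejects under $P_0$ with probability at most $4/(\delta^3r^2)$. If $\widetilde\pi_n$ is $\epsilon$-optimal under $P_\ell$, then $V(\widetilde\pi_n)\ge\delta\varsigma r$, and the test fails to reject with at most that same probability.

The probability of $\epsilon$-optimality, averaged over $\ell$, is therefore at most $\Delta+8/(\delta^3r^2)+o(1)$. This is eventually below $\xi$. ∎

### S.5 Proof of Lemma 3.5

Choose $\delta>0$ such that
$$(1-2\delta)\log\frac1{1-\beta\rho}>\beta\rho.\tag{10}$$
Choose $k$ with $(1-\delta/2)^k+(\delta/2)^k\le\delta/2$. For large $d$ there are $d$ *test patterns* in $\{-1,1\}^d$ with two properties:

- each pattern has at most $\delta d$ negative entries;
- any $k$ of the patterns all agree in at most $\delta d$ coordinates.

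To obtain them, draw entries independently, each negative with probability $\delta/2$. Then apply Hoeffding's inequality with a union bound over polynomially many events.

Fix a set $S$ of $d$ covariate values and regard the test patterns as labelings of $S$. A point is *decided* at a node if it has a non-blank mark on the path to that node. We use three further terms:

- A node is *compatible* if its decided labels on $S$ agree with some test pattern.
- A node is *live* if it is compatible and at most $\delta d$ points of $S$ are decided.
- A *hit* is a compatible child of a live node.

The root is live, no leaf is live, and every other live node is a hit.

Suppose $S$ is shattered. For each test pattern, follow a path to a leaf that realizes it. The first node on this path that is not live is a hit with more than $\delta d$ decided points. Such a node agrees with fewer than $k$ test patterns. So there are at least $m=\lceil d/k\rceil$ hits.

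Now expose the children of live nodes one at a time. At a live node, each test pattern is positive on at least $(1-2\delta)d$ undecided points. A child that agrees with the pattern marks none of these points $-1$. Given the past, each exposed child is therefore a hit with probability at most
$$p=d(1-\beta\rho)^{(1-2\delta)d}.$$

The first $m$ hits are children of the root or of the first $m-1$ hits, so they occur within $mR$ exposures. Hence
$$P(S\text{ is shattered})\le\binom{mR}{m}p^m\le(eRp)^m\le e^{-c_0d^2}$$
for some $c_0>0$ and all large $d$, by (10). There are at most $d^{4d}$ sets $S$, and a union bound completes the proof. ∎

### S.6 Proof of Theorem 3.6(a)

*Step 1: discretization.* Take $\beta$ and $\lambda$ satisfying (5) with $(\int\lambda\,d\mu)^2>\kappa$. Put $q_j=(1-\rho)^j$ for $j<J$ and $q_J=0$. Define
$$e_j=1-cq_j,\qquad\Delta_j=e_j^T-e_{j-1}^T=\mu(q_j,q_{j-1}].$$
For $1\le j<J$, let $\lambda_j$ be $\sqrt{1-\rho}$ times the $\mu$-average of $\lambda$ on $(q_j,q_{j-1}]$. Let $\lambda_J=0$. Jensen's inequality and (5) give
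$$\sum_{j\le k}\lambda_j^2\Delta_j\le\beta\rho'k\quad(0\le k\le J),\qquad\rho'=(1-\rho)\log\frac1{1-\rho}<\rho.\tag{11}$$
Fix $\rho$ small and then $J$ large, so that $(\sum_j\lambda_j\Delta_j)^2>\kappa$.

*Step 2: inner products.* For a leaf $f$, let $p_j^f(x,\cdot)$ be the conditional law of its label at $x$, given the marks on its path down to depth $j$. This is a point mass if $x$ is decided by depth $j$. Otherwise it puts mass $\beta$ on $-1$. It is a martingale in $j$, and $\mathbb E\sum_ap_j^f(x,a)^2=e_j$.

If the paths to $f$ and $f'$ coincide exactly to depth $k$, conditional independence gives
$$\mathbb E\sum_ap_i^f(x,a)\,p_j^{f'}(x,a)=e_{i\wedge j\wedge k}.$$
The marks are independent across the $d^4$ values of $x$, and there are $e^{O(d)}$ pairs of leaves. By Hoeffding's inequality, with probability tending to one, all the corresponding averages over $x$ are within $d^{-5/4}$ of these expectations.

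Fix a tree with this property and that of Lemma 3.5. Let $X_1,\ldots,X_T$ be independent and uniform, and let $\Pi_t$ apply the rules in $\mathcal F$ to $X_t$. Then (DS1) holds.

Index the regimes by $\ell=(f_1,\ldots,f_T)$. For $\mathbf j\in\{0,\ldots,J\}^T$, put
$$M^\ell_{\mathbf j}(x,a)=\prod_{t=1}^Tp^{f_t}_{j_t}(x_t,a_t),\qquad e(\mathbf j)=\prod_{t=1}^Te_{j_t}.$$
For a pair $\ell,\ell'$, let $\mathbf k$ list the depths to which their paths coincide at each stage. Taking minima coordinatewise, we have uniformly
$$\langle M^\ell_{\mathbf i},M^{\ell'}_{\mathbf j}\rangle=e(\mathbf i\wedge\mathbf j\wedge\mathbf k)+O(d^{-5/4}).\tag{12}$$

*Step 3: the signal.* Identify the integer $j$ with the vector $(j,\ldots,j)$, and define
$$\theta_\ell=\sqrt{2Td}\sum_{j=1}^J\lambda_j\big(M^\ell_j-M^\ell_{j-1}\big),\qquad u_{\ell\ell'}=\sqrt{2Td}\sum_{j=1}^J\lambda_j\big(M^\ell_{j\wedge\mathbf k}-M^\ell_{(j-1)\wedge\mathbf k}\big).$$
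For each $\ell$, the vector $u_{\ell\ell'}$ takes at most $(J+1)^T$ values. Since $\varphi_{\pi_\ell}=M^\ell_J$, equation (12) gives, uniformly,
$$\langle\theta_\ell,\varphi_{\pi_\ell}\rangle=\sqrt{2Td}\sum_j\lambda_j\Delta_j+o(1),\qquad\langle\theta_\ell-u_{\ell\ell'},\theta_{\ell'}\rangle=o(1),$$
$$\tfrac12\|u_{\ell\ell'}\|^2=Td\sum_j\lambda_j^2\big\{e(j\wedge\mathbf k)-e((j-1)\wedge\mathbf k)\big\}+o(1).$$

Let $m_j=\#\{t:k_t\ge j\}$. Since $e_j$ is increasing, the term in braces is at most
$$e_{j-1}^{T-m_j}e_j^{m_j}-e_{j-1}^T\le\frac{m_j}{T}\Delta_j,$$
where the last step is the arithmetic–geometric mean inequality. Applying (11) at each stage,
$$\tfrac12\|u_{\ell\ell'}\|^2\le d\sum_t\sum_{j\le k_t}\lambda_j^2\Delta_j+o(1)\le d\beta\rho'\sum_tk_t+o(1).$$

*Step 4: condition (4).* Take $b=d^{1/4}$. Pairs with $\mathbf k=0$ have $u_{\ell\ell'}=0$ and contribute at most $1+o(1)$. Each other $\mathbf k$ has probability at most $R^{-\sum_tk_t}$, so it contributes at most
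$$\exp\Big\{-d\beta(\rho-\rho')\sum_tk_t+O(d^{3/4})\Big\}\to0.$$
Thus (4) holds with $r^2/(2Td)\to(\sum_j\lambda_j\Delta_j)^2>\kappa$. Lemma 3.4 gives the claim. ∎

### S.7 Proof of Theorem 3.6(b)

The choice
$$\lambda(q)^2=\frac{\beta}{q\mu'(q)}\tag{13}$$
satisfies (5) with equality. Taking $\beta=2/3$ and substituting $q=u^2$ gives $\underline\kappa_T\ge k_T$. It remains to prove $\underline\kappa_T>\kappa_T/2$.

*The case $T\le17$.* Table 1 covers $T\le5$. We show that $k_T$ is nondecreasing for real $T\ge4$.

Put $x=4u^2/9$, and let $\mathbb E$ refer to the density proportional to $(1-x)^{(T-1)/2}$ on $u\in[0,1]$. The derivative of $u(1-x)^{(T\pm1)/2}$ has a nonnegative integral over $[0,1]$. The two signs give
$$\mathbb Ex\le\frac1{T+2},\qquad\mathbb E\frac{x}{1-x}\le\frac1{T-1}.$$
Since $-2\log(1-x)\le x+x/(1-x)$, for $T\ge4$ we obtain
$$\frac{d}{dT}\log k_T=\frac1T+\mathbb E\log(1-x)\ge\frac1T-\frac1{2(T+2)}-\frac1{2(T-1)}\ge0.$$
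Direct evaluation gives $2k_5>6.54$, $\kappa_8<6.41$, $2k_9>7.64$ and $\kappa_{17}<7.35$. By monotonicity, these cover $5\le T\le17$.

*The case $T\ge18$.* Take $\beta=3/4$, so that $c=3/8$. Put $q_*=1/(3cT)$ and $\Lambda=\log(1/q_*)=\log(9T/8)>3$. Use (13) on $(0,q_*]$. On $(q_*,1]$, take $\lambda^2=\beta/h$, where $h=\mu(q_*,1]/\Lambda$.

To verify (5), it suffices to show that
$$F(q)=\int_q^1\{s\mu'(s)-h\}\,\frac{ds}{s}\le0\qquad\text{on }[q_*,1].$$
The function $s\mu'(s)$ is unimodal, and $q_*\mu'(q_*)=(1-cq_*)^{T-1}/3\ge h$. So $F$ first decreases and then increases on $[q_*,1]$. It vanishes at both ends, so it is nonpositive.

For $T\ge18$ we have
$$\mu(q_*,1]=\Big(1-\frac1{3T}\Big)^T-\Big(\frac58\Big)^T\ge0.714,$$
and $\mu'\ge0.714\,cT$ on $(0,q_*]$. Therefore
$$\sqrt{2\underline\kappa_T}\ge\sqrt2\int\lambda\,d\mu\ge\sqrt{1.07}\,\big(\sqrt\Lambda+2/\sqrt3\big)>\sqrt\Lambda+1.2.$$

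On the other hand, the definition of $y$ gives $y-\log y\le\Lambda+0.56$. For $\Lambda\ge3$, the increasing function $x-\log x$ exceeds $\Lambda+0.64$ at $x=(\sqrt\Lambda+0.8)^2$. Hence $\sqrt y\le\sqrt\Lambda+0.8$, and
$$\sqrt{\kappa_T}\le\sqrt y+1/\sqrt y<\sqrt\Lambda+1.2.\qquad∎$$

### S.8 Proof of Corollary 3.7

Given an example $(X,L)$ with label $L\in\{-1,1\}$, draw an independent fair sign $A$ and put $Y=AL$. Then $\sigma=1$ and $V(\pi)=1-2P\{\pi(X)\ne L\}$. Also $g_\pi=AL+\pi(X)L$, so direct search is empirical risk minimization. Theorem 3.3 with $T=1$ and tolerance $2\epsilon$ gives the upper bound.

When $T=1$, the signals in Section S.6 satisfy $\theta_\ell(x,-1)=-\theta_\ell(x,1)$. In those models $L=AY$ is independent of $A$ given $X$, so they arise from classification problems in the way just described. Theorem 3.6 with tolerance $2\epsilon$ and $k_1=32/27$ gives the lower bound. ∎

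### S.9 Proof of Theorem 3.8

Sufficiency follows from Theorem 3.3, since $\kappa_T\sim\log T$.

For necessity, take all covariates independent. Let $U_t$ be uniform on $[0,1]$, and let $W_t$ be uniform on the standard basis of $\mathbb R^d$. For $\vartheta,\vartheta'\in[0,1]^{Td}$,
$$\langle\varphi_\vartheta,\varphi_{\vartheta'}\rangle=\prod_{t=1}^T\Big(1-\frac{\|\vartheta_t-\vartheta'_t\|_1}{d}\Big)\le\exp\big(-\|\vartheta-\vartheta'\|_1/d\big).$$

Choose a maximal set $\vartheta^1,\ldots,\vartheta^M$ with pairwise $\ell_1$ distances at least $2d\log T$. Distinct members have inner product at most $T^{-2}$. Balls of that radius around these points cover the cube. Comparing volumes,
$$M\ge\frac{(Td)!}{(4d\log T)^{Td}}\ge\Big(\frac{T}{4e\log T}\Big)^{Td}.$$

Fix $\delta\in(0,\xi)$. Put $r^2=2(1-\delta)Td\log T$, $\theta_\ell=r\varphi_{\vartheta^\ell}$ and $b=\sqrt r$. Let $u_{\ell\ell'}=\theta_\ell$ if $\ell=\ell'$, and $u_{\ell\ell'}=0$ otherwise. The expectation in (4) is at most
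$$\exp(r^2/T^2)+M^{-1}\exp\big(r^2/2+r^{3/2}\big),$$
which tends to one as $T\to\infty$. Lemma 3.4 gives the claim. ∎
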